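\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\title{Balloons that do not fit into leaves\\ of codimension one foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\begin{abstract}
Schweitzer proved that on any open manifold of dimension at least two, each growth type allowed by bounded geometry is attained by a metric of bounded geometry that no leaf of a codimension one foliation of a compact manifold realizes up to quasi-isometry. We give a short proof, the same in all dimensions. His metrics contain larger and larger round `balloons'. If these lay in leaves, one of them could be pushed along a transverse flow until it met a much larger one, and the shape of a sphere forbids this. The bounded homology property, vanishing cycles and Reeb components are not needed.

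\medskip
\noindent{\bf keywords:} codimension one foliation, non-leaf, quasi-isometry, bounded geometry, growth type
\end{abstract}

CONTENTS

1. Introduction

2. Definitions and statements of results

3. Leaves contain no large balloons

4. Metrics with balloons and prescribed growth

5. Proofs of the lemmas

References.

\section{Introduction}

Sondow \cite{So} asked which open manifolds occur as leaves in compact foliated manifolds. All open surfaces do, by Cantwell and Conlon \cite{CC}. In codimension one there are open $3$-manifolds that do not, by Ghys \cite{G} and by Inaba, Nishimori, Takamura and Tsuchiya \cite{INTT}.

A leaf in a compact manifold also has a well defined quasi-isometry type, so the question can be asked for Riemannian manifolds of bounded geometry. Phillips and Sullivan \cite{PS} found obstructions that depend on the ambient manifold. Attie and Hurder \cite{AH} gave examples in dimension $6$ that are excluded from all compact ambient manifolds in codimension one, and Zeghib \cite{Z} adapted their entropy argument to a surface. Schweitzer then showed, in \cite{Sc1} for surfaces and in \cite{Sc2} for higher dimensions, that such metrics exist on every open manifold. His theorem is the subject of this paper.

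\begin{thm}[Schweitzer]\label{main}
Let $L$ be a connected open smooth manifold of dimension $p\geq 2$. There is a complete $C^\infty$ metric $g$ of bounded geometry on $L$ such that, for every $C^{2,0}$ codimension one foliation of a compact $(p+1)$-manifold, $(L,g)$ is not quasi-isometric to a leaf and no end of $(L,g)$ is quasi-isometric to an end of a leaf.

One may prescribe for $g$ the growth type of any complete metric of bounded geometry on $L$. The metrics $g$ represent uncountably many quasi-isometry classes.
\end{thm}

The metrics are obtained by attaching to $L$ round spheres of unbounded radii through necks of a fixed size. This construction is Schweitzer's, and we keep it. To show that the result is not a leaf, \cite{Sc2} introduces the bounded homology property. It verifies this property for leaves by simplicial approximation, a finiteness lemma, an extension of Novikov's theorem \cite{N} to higher dimensions, and estimates for Morse functions in Reeb components. Surfaces require a different property, treated in \cite{Sc1}. The later variant of Schmidt \cite{Sm} changes the construction but relies on the same theorem about leaves. We know of no other proof of Theorem \ref{main}.

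We replace all of this by a direct argument. When a balloon is pushed along a transverse flow for a bounded time, its image is essentially a compact set with a small frontier. A point deep inside such a set cannot belong to a much larger balloon, because every point of a large balloon is the midpoint of a long and nearly shortest arc. On the other hand, in codimension one every balloon can be pushed until one of its points has travelled for unit time. Compactness of the ambient manifold then forces the forbidden meeting. The argument shows only that balloons are excluded; it does not reprove the bounded homology property or the extension of Novikov's theorem.

Lifting a simply connected region to nearby leaves goes back to Reeb \cite{R}, and continuing the lift as far as possible is a basic step in \cite{N} and \cite{Sc2}. Our Lemma \ref{neck} is a form of the known fact that bounded parts of nearby leaves project to a limit leaf; compare Lessa \cite{Le}. What is new, to our knowledge, is the comparison of two balloons in Lemma \ref{pocket} and in the proof of Theorem \ref{noballoons}.

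Section \ref{defs} reduces Theorem \ref{main} to a statement about leaves and two constructions of metrics. The statement about leaves is proved in Section \ref{pf}, using four elementary lemmas whose proofs are in Section \ref{lemmas}. The constructions are in Section \ref{exs}.

\section{Definitions and statements of results}\label{defs}

Throughout, $p\geq 2$, and $V_r(x)$ is the open ball of radius $r$ about $x$. A metric has {\bf bounded geometry} if its sectional curvature is bounded and its injectivity radius is positive.

\begin{defn}
A homeomorphism $h$ between metric spaces is a {\bf $K$-quasi-isometry}, where $K\geq 1$, if for all $x,y$
$$d(hx,hy)\leq K\,d(x,y)+K\quad\mbox{and}\quad d(x,y)\leq K\,d(hx,hy)+K.$$
Two ends are quasi-isometric if they have quasi-isometric connected neighborhoods.
\end{defn}

In \cite{Sc2} the map $h$ is required to be a diffeomorphism; we shall not need this. Distances in a neighborhood of an end may be measured either in the whole manifold or along paths in the neighborhood.

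Let $\F$ be a $C^{2,0}$ codimension one foliation of a closed $(p+1)$-manifold $M$. (A compact manifold with boundary, with $\F$ tangent or transverse to the boundary, is reduced to this case by doubling.) We use only the following part of the definition in \cite{Sc2}. There is a $1$-dimensional topological foliation $\T$, and $M$ is covered by {\bf boxes}, that is, charts $(-1,1)^p\times(-1,1)$ in which $\F$ is horizontal and $\T$ is vertical. The leaves of $\F$ carry Riemannian metrics whose coefficients in the boxes are continuous.

We write $d$ for the distance along the leaves. Balls, interiors and frontiers are always taken in the leaves. Since $M$ is compact, closed balls are compact, and two points of a leaf are joined by a shortest arc.

Let $|xy|$ denote distance on the round sphere $S^p(r)$ of radius $r\geq1$, let $S$ be the south pole, and put
$$B_r=\{x\in S^p(r)\ :\ |xS|\geq 1\}.$$

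\begin{defn}
A {\bf $K$-balloon of radius $r$} is a subset $D$ of a leaf, identified with $B_r$ by a $K$-quasi-isometry $(B_r,|\cdot|)\to(D,d)$. The {\bf depth} of a point $x\in D$ is $|xS|-1$.
\end{defn}

By invariance of domain, the frontier of $D$ consists of the points of depth $0$. Since balls are connected, it follows that for $\ell\geq0$ and $j>0$
\begin{equation}\label{depth}
{\rm depth}(x)\geq \ell+Kj+K\quad\Longrightarrow\quad V_j(x)\subset\{y\in D: {\rm depth}(y)>\ell\}.
\end{equation}

\begin{thm}\label{noballoons}
For each $\F$ as above and each $K$, the radii of the $K$-balloons in the leaves of $\F$ are bounded.
\end{thm}

For increasing functions, $f_1\preceq f_2$ means that $f_1(r)\leq Af_2(Br+C)$ for all $r\geq0$ and some positive constants $A,B,C$. The classes of the associated equivalence relation are the {\bf growth types}. The growth type of a metric is that of $r\mapsto \Vol\,V_r(o)$, for any basepoint $o$. Among complete manifolds of bounded geometry it is a quasi-isometry invariant \cite{K}.

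\begin{thm}\label{insert}
Let $g_0$ be a complete metric of bounded geometry on a connected open $p$-manifold $L$. Then $L$ has a complete $C^\infty$ metric $g$ of bounded geometry, with the growth type of $g_0$, such that every neighborhood of every end contains copies of the Riemannian manifold $B_r$ for arbitrarily large $r$.
\end{thm}

\begin{prop}\label{growth}
Let $f:[0,\infty)\to[0,\infty)$ be increasing, with $f\preceq\exp$ and $f(r)/r\to\infty$. On every connected open $p$-manifold, some complete metric of bounded geometry has the growth type of $f$.
\end{prop}

\begin{rmk}\rm
The corresponding proposition in \cite{Sc2} assumes, in place of $f(r)/r\to\infty$, only that the type of $f$ is strictly greater than linear. That allows $\liminf f(r)/r<\infty$, which is impossible for a manifold of bounded geometry with infinitely many ends; see also \cite{GP}. Theorem \ref{insert} covers every growth type that actually occurs on $L$, including the linear one when it occurs.
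\end{rmk}

\noindent{\bf Proof of Theorem \ref{main}.}
Proposition \ref{growth} provides metrics $g_0$ with the pairwise distinct growth types $r^k$, $k>1$. So it suffices to show that a metric $g$ given by Theorem \ref{insert} has the asserted properties. Suppose that $h:U\to U'$ is a $K$-quasi-isometry, where $U$ is $L$ or a neighborhood of an end, and $U'$ lies in a leaf. Let $D$ be a copy of $B_r$ in the interior of $U$.

A path that leaves $D$ and returns can be shortcut between its first and last points on $\partial D$, and any two points of $\partial D$ are joined in $\partial D$ by a path of length at most $\pi$. Hence on $D$ the distances of $L$, of $U$ and of $S^p(r)$ differ by at most $\pi$. In the same way, on $h(D)$ the distances of $U'$ and of the leaf differ by at most $K\pi+K$. So $h(D)$ is a $K'$-balloon of radius $r$, with $K'$ independent of $r$. This contradicts Theorem \ref{noballoons}. \qed

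\section{Leaves contain no large balloons}\label{pf}

We may assume that $\T$ is oriented. Indeed, a $K$-balloon is a disc, so it lifts to the double cover that orients $\T$, and lifting does not decrease distances. Points $x,y\in B_r$ are joined in $B_r$ by at most $|xy|+5$ arcs of length at most $1$. The lift of each arc is a connected subset of a union of two closed balls of radius $2K$, so its diameter is at most $8K$. Thus the lift is a $40K$-balloon.

An oriented $1$-dimensional foliation of a closed manifold consists of the orbits of a continuous flow $\Phi$ without fixed points \cite{W}. (Give an arc of $\T$ the duration $\sum_i\int\lambda_i\,dy_i$, where the $y_i$ are positively oriented vertical coordinates of finitely many boxes and $\{\lambda_i\}$ is a subordinate partition of unity.) Looking in a box about $a$, we see that
\begin{equation}\label{align}
\mbox{if $a_n\to a$ in $M$, then $d(a_n,\Phi_{t_n}(a))\to0$ for suitable $t_n\to0$.}
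\end{equation}

\begin{defn}
A {\bf slide} of a subset $X$ of a leaf is a continuous function $u:X\to{\mathbb R}$ such that
$$\phi_u(x)=\Phi_{u(x)}(x)$$
is a continuous map of $X$ into a leaf, with its leaf topology. We say that $u$ {\bf carries} $x$ to $\phi_u(x)$, and that $u$ is {\bf short} if $|u|\leq1$.
\end{defn}

The map $\phi_u$ need not be injective. The zero function is a slide. If $v$ is a slide of a set containing $\phi_u(X)$, then $u+v\circ\phi_u$ is a slide of $X$, with map $\phi_v\circ\phi_u$.

\begin{lem}[Local slides]\label{local}
{\rm(a)} Two slides of a connected set that agree at one point coincide. Hence a strict inequality between them at one point holds everywhere.

{\rm(b)} There are $\rho>0$ and a uniformly continuous function $\sigma(a,b,s)$, defined for $d(a,b)<\rho$ and $|s|\leq1$, such that $\sigma(a,\cdot,s)$ is a slide of $V_\rho(a)$ that has the value $s$ at $a$ and carries $V_\rho(a)$ into $V_1(\Phi_s(a))$.
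\end{lem}

We shall extend slides one small piece at a time.

\begin{defn}
A subset $X$ of a leaf is {\bf $k$-shelled from $x$} if there are sets $X_0=\{x\}$ and $X_j=X_{j-1}\cup Q_j$, with $X_k=X$, where each $Q_j$ is compact, connected and of diameter less than $\rho$, and $Q_j\cap X_{j-1}$ is nonempty and connected.
\end{defn}

A closed ball of radius $\rho/3$ is $1$-shelled from its center. A shortest arc of length less than $k\rho$ is $k$-shelled from either endpoint. A balloon $D$ is $k$-shelled from each of its points $x$, for some $k$ depending only on $D$. To see this, identify $D$ with a cube and cut it by a fine grid. Index the cells by integer vectors, with a cell containing $x$ at the origin, and list them in order of nondecreasing $\ell^1$-norm. Each cell after the first meets the union of the earlier ones in the union of its faces that look toward the origin, and these faces have a common vertex.

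\begin{lem}[Sliding Lemma]\label{sliding}
Let $X$ be $k$-shelled from $x$.

{\rm(a)} Every short slide $u$ of $X$ carries $X$ into $V_k(\phi_u(x))$.

{\rm(b)} $X$ has a slide $u\geq0$ with $\max u=1$ such that, whenever $y\in X$ and $0\leq s\leq u(y)$, some short slide of $X$ has the value $s$ at $y$.

{\rm(c)} If a short slide $v$ of a ball $V_k(x')$ carries $x'$ to $x$, then some short slide $w$ of $X$ carries $x$ to $x'$ and $X$ into $V_k(x')$, and $\phi_v\circ\phi_w$ is the identity of $X$.
\end{lem}

\begin{lem}[Neck Lemma]\label{neck}
Let $z\in M$ and $R>0$. For all $s$ sufficiently close to $0$, the ball $V_R(\Phi_{-s}(z))$ has a slide $w<1$ with the value $s$ at its center.
\end{lem}

\begin{lem}[Pocket Lemma]\label{pocket}
Given $K$, there is $R_0>0$ with the following property. For each $K$-balloon $D$ there is a number $r(D)$ such that no short slide of $D$ carries a point of depth at least $R_0$ into a $K$-balloon of radius greater than $r(D)$.
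\end{lem}

\noindent{\bf Proof of Theorem \ref{noballoons}.}
Suppose that there are $K$-balloons $D_n$ whose radii tend to infinity. We pass to subsequences freely. By the Pocket Lemma we may assume:
\begin{itemize}
\item[$(*)$] for $n<m$, no short slide of $D_n$ carries a point of depth at least $R_0$ into $D_m$.
\end{itemize}

Choose $z_n\in D_n$ of depth $R_0+2K$, converging in $M$ to a point $z$. By (\ref{align}) and (\ref{depth}), after moving $z_n$ slightly in $D_n$ we have $z_n=\Phi_{-s_n}(z)$ with $s_n\to0$, and the depth of $z_n$ lies between $R_0$ and $R_0+4K$. Passing to a monotone subsequence, and reversing the flow if necessary, we may assume that $s_n\geq s_{n+1}\geq0$. Let $u_n$ be the slide of $D_n$ given by Lemma \ref{sliding}(b), and choose $x_n\in D_n$ with $u_n(x_n)=1$.

\medskip\noindent{\it Step 1. The depth of $x_n$ tends to infinity.}
We have $u_n(z_n)<s_n$. Otherwise some short slide of $D_n$ would have the value $s_n-s_{n+1}$ at $z_n$, and so would carry $z_n$ to $z_{n+1}$, contrary to $(*)$.

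Fix $R\geq R_0+4K$. The points of $D_n$ of depth at most $R$ form a connected set $N_n$ containing $z_n$, whose diameter is bounded independently of $n$. For large $n$, the Neck Lemma gives a slide $w<1$ of $N_n$ with $w(z_n)=s_n>u_n(z_n)$. By Lemma \ref{local}(a), $u_n<w<1$ on $N_n$. Hence $x_n\notin N_n$.

\medskip\noindent{\it Step 2. One balloon slides into a later one.}
We may assume that $x_n$ converges in $M$ to a point $x$. By (\ref{align}), after moving $x_n$ in $D_n$ by a distance tending to $0$, we have $x_n=\Phi_{t_n}(x)$ with $t_n\to0$. The depths still tend to infinity, and $u_n(x_n)\to1$ by Lemma \ref{local}. Discarding finitely many terms, we have for all $n$
$$|t_n|<1/4,\qquad u_n(x_n)>1/2,\qquad {\rm depth}(x_n)\geq R_0.$$

Fix $n$, and let $D_n$ be $k$-shelled from $x_n$. By (\ref{depth}) there is $m>n$ with $V_k(x_m)\subset D_m$. If $t_m\geq t_n$, Lemma \ref{sliding}(b) gives a short slide of $D_n$ that carries $x_n$ to $x_m$. If $t_m<t_n$, it gives a short slide of $D_m$ that carries $x_m$ to $x_n$, and then Lemma \ref{sliding}(c) gives a short slide of $D_n$ that carries $x_n$ to $x_m$. In both cases $(*)$ is contradicted. \qed

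\section{Metrics with balloons and prescribed growth}\label{exs}

The two constructions in this section are essentially known, and we include them for completeness. The first is that of \cite{Sc1,Sc2}. The second starts from Greene's method \cite{Gr}; for the realization of growth types see Grimaldi and Pansu \cite{GP} and Das and Maity \cite{DM}. We use two standard facts.
\begin{enumerate}
\item A complete metric of bounded curvature has positive injectivity radius if and only if the volumes of its unit balls have a positive lower bound \cite{CGT}.
\item A complete metric of bounded curvature is bi-Lipschitz equivalent to a $C^\infty$ metric whose curvature tensor is bounded together with each covariant derivative \cite{Shi}. If such a metric has positive injectivity radius, then in normal coordinates on balls of some fixed radius it is uniformly comparable to the Euclidean metric, and each derivative of its coefficients is uniformly bounded \cite{E}.
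\end{enumerate}
Below, $c$ and $C$ denote positive constants that may change from line to line.

\medskip
\noindent{\bf Proof of Theorem \ref{insert}.}
After a bi-Lipschitz change of $g_0$, which preserves the growth type, we may assume that the bounds in (2) hold on all balls of radius $2$. Fix $o\in L$. The complements of the closed balls of integer radius about $o$ have countably many unbounded components, and every neighborhood of an end contains one of them. List these components, repeating each infinitely often. Choose a ball $V_2(y_n)$ in the $n$th one, so that the balls are disjoint and $d(o,y_n)\geq n^{p+1}+2$.

Let $(t,\theta)$ be polar coordinates about $y_n$. Choose a smooth function $\psi$ on $[0,1]$ with $\psi'\geq1$, with $\psi(t)=t$ near $0$, and with $\psi(t)=\pi n-\frac32+t$ for $t\geq\frac12$. The metric
$$\gamma_n=\psi'(t)^2\,dt^2+n^2\sin^2(\psi(t)/n)\,d\theta^2$$
is the pullback of the round metric of $S^p(n)$, and it makes $\{t\leq\frac12\}$ a copy of $B_n$. Fix a smooth cutoff function $\chi(t)$ equal to $1$ for $t\leq\frac12$ and to $0$ near $t=1$. Put $g=\chi\gamma_n+(1-\chi)g_0$ on each $V_1(y_n)$, and $g=g_0$ elsewhere.

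Since $\psi'\geq1$ and $n\sin(\psi(t)/n)\geq t/\pi$, we have $g\geq c^2g_0$, so $g$ is complete. On the annulus $\frac12\leq t\leq1$ the metrics $\gamma_n$ converge smoothly to a Riemannian metric. Hence $g$ has bounded curvature and its unit balls have volume bounded below. By (1), it has bounded geometry.

Let $v_0(r)$ and $v(r)$ be the volumes of the $r$-balls about $o$ for $g_0$ and $g$. Packing unit balls along a ray shows that $v_0(r)\geq cr$ for large $r$. The $g_0$-ball of radius $r$ meets $V_1(y_n)$ only if $n\leq r^{1/(p+1)}$, and the $g$-volume of $V_1(y_n)$ is at most $Cn^p$. So $v(cr)\leq v_0(r)+Cr$, and $v\preceq v_0$. Conversely, a shortest $g_0$-geodesic from $o$ to a point outside the balls $V_1(y_n)$ can be diverted along the boundary of each such ball that it meets, at a bounded cost for each. So for large $r$
$$v(Cr)\geq v_0(r)-Cr^{1/(p+1)}\geq v_0(r)/2,$$
and $v_0\preceq v$. \qed

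\noindent{\bf Proof of Proposition \ref{growth}.}
We use warped products $dt^2+\omega(t)^2h$ whose slices $\omega(t)^2h$ have curvature in $[-1,1]$ and injectivity radius at least $1$. For these, a bound on the first two derivatives of $\log\omega$ bounds the curvature, and bounds the volumes of unit balls from below.

Exhaust the manifold by compact connected smooth domains $L_1\subset{\rm Int}\,L_2\subset\cdots$, and choose a metric that is a product near each $\Sigma_n=\partial L_n$. Cutting along the $\Sigma_n$ gives compact pieces $W_1=L_1,W_2,\dots$. For $n\geq2$, every component of $W_n$ meets $\Sigma_{n-1}$. Scale the pieces by increasing constants, so large that each piece, extended by product cylinders, has curvature in $[-1,1]$ and injectivity radius at least $1$. Then enlarge $W_n$ by a warped collar along $\Sigma_n$, with $|(\log\omega)'|,|(\log\omega)''|\leq1$ and $\omega$ constant near both ends, in which the scale increases to that of $W_{n+1}$. Call the resulting boundary metric $h_n$; its volume is at least some $c>0$ independent of $n$. Let $c_n$ be the sum, over $i\leq n$, of the volumes of $W_i$ and $\Sigma_i$ and the diameters of the components of $W_i$.

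Choose powers of two $1=T_0<T_1<\cdots$ such that, for $n\geq2$,
$$T_{n-1}\geq c_n\qquad\mbox{and}\qquad f(r)\geq c_nr\ \mbox{ for all } r\geq T_{n-1}.$$
Join $W_n$ to $W_{n+1}$ by the product cylinder $\Sigma_n\times[T_{n-1},T_n]$. This does not change the manifold. Extend the cylinder coordinate $t$ by the constant $T_{n-1}$ on $W_n$. Then $\Vol\{t\leq r\}\leq f(r)$ for $r\geq T_1$.

Now fix a smooth function $\beta$ with values in $[0,1]$, supported in $(1,2)$ and equal to $1$ on an interval of length $\frac12$. Over each interval $[2^j,2^{j+1}]$, $j\geq0$, warp the cylinder by
$$\omega(t)=\exp\big(\alpha_j\,2^j\beta(2^{-j}t)\big),\qquad 0\leq\alpha_j\leq\alpha.$$
The first two derivatives of $\log\omega$ are bounded in terms of $\alpha$. As $\alpha_j$ goes from $0$ to $\alpha$, the added volume goes continuously from $0$ to at least $c\,2^{j-1}(e^{\alpha2^j}-1)$. Since $f\preceq\exp$, we can fix $\alpha$ so that this exceeds $f(2^j)$ for all $j$. Choose $\alpha_j$ so that the added volume is $f(2^j)-f(2^{j-1})$. Then for $r\geq T_1$
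$$f(r/4)-f(1/2)\leq \Vol\{t\leq r\}\leq 2f(r).$$

The function $t$ is proper and $1$-Lipschitz, so the metric is complete, and it has bounded geometry by (1). Let $o\in W_1$. Descending along the $t$-lines and crossing each piece at most once gives $t(x)-1\leq d(o,x)\leq 2t(x)+c_1$. Hence the growth type is that of $f$. \qed

\section{Proofs of the lemmas}\label{lemmas}

We return to the notation of Section \ref{pf}.

\medskip
\noindent{\bf Proof of Lemma \ref{local}.}
By compactness there are $\epsilon,\delta\in(0,1)$ such that each ball $V_\delta(a)$ lies in a plaque of a box that contains $\Phi_t(V_\delta(a))$ for all $|t|\leq2\epsilon$. So for any $b\in M$ there is at most one $t\in(-\epsilon,\epsilon)$ with $\Phi_t(b)\in V_\delta(a)$.

(a) Suppose that $u(a)=v(a)$. For $b$ near $a$, both $\phi_u(b)$ and $\phi_v(b)$ lie in $V_\delta(\phi_u(a))$, and $|u(b)-v(b)|<\epsilon$. Hence $u(b)=v(b)$. The set where $u=v$ is therefore open and closed.

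(b) Working in boxes, we see that the time $t=\tau(a,b)$ above exists and is continuous for $(a,b)$ in a compact neighborhood $W$ of the diagonal of $M\times M$. Choose $\rho$ so that $(\Phi_s(a),\Phi_s(b))\in W$ whenever $d(a,b)<\rho$ and $|s|\leq1$, and put
$$\sigma(a,b,s)=s+\tau(\Phi_s(a),\Phi_s(b)).$$
This function is uniformly continuous, and $\sigma(a,a,s)=s$. The map $b\mapsto\Phi_{\sigma(a,b,s)}(b)$ is continuous into $M$ and takes its values in $V_\delta(\Phi_s(a))$. That ball lies in a plaque, so the map is continuous into the leaf. \qed

\noindent{\bf Proof of the Sliding Lemma \ref{sliding}.}
Choose $a_j\in Q_j\cap X_{j-1}$. Since $Q_j\cap X_{j-1}$ is connected, Lemma \ref{local} shows that a short slide $u$ of $X_{j-1}$ extends uniquely to a slide of $X_j$, given on $Q_j$ by $\sigma(a_j,\cdot,u(a_j))$. The extension depends continuously on $u$ and carries $Q_j$ into $V_1(\phi_u(a_j))$. This proves (a) by induction.

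(b) We construct a continuous family of short slides $u_t$ of $X_j$, for $0\leq t\leq t_j$, with $u_t(x)=t$ and $\max u_{t_j}=1$. Comparison with the zero slide shows that any such family has $u_0=0$ and $u_t\geq0$. For $j=0$ take $t_0=1$. Given the family on $X_{j-1}$, extend it to $X_j$, and let $t_j\leq t_{j-1}$ be the first $t$ at which the maximum over $X_j$ equals $1$. Finally put $u=u_{t_k}$. The last assertion is the intermediate value theorem for $t\mapsto u_t(y)$.

(c) Put $w(x)=-v(x')$, so that $\phi_w(x)=x'$. Suppose that $w$ has been defined as a short slide of $X_{j-1}$, and extend it to $X_j$. As in (a), $\phi_w(X_j)\subset V_j(x')$, so $w+v\circ\phi_w$ is a slide of the connected set $X_j$. It vanishes at $x$, hence everywhere. Thus $w$ is short on $X_j$ and $\phi_v\circ\phi_w$ is the identity there, and the induction continues. \qed

\noindent{\bf Proof of the Neck Lemma \ref{neck}.}
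Fix an integer $N>R/\rho$. The ball $V_{2N+1}(z)$ is relatively compact in its leaf, so there is $\eta\in(0,1)$ such that it contains no point $\Phi_t(z)$ with $0<|t|<2\eta$. (Otherwise a sequence of such points with $t\to0$ would converge to $z$ in the leaf, and so would enter the plaque of $z$.)

Put $z'=\Phi_{-s}(z)$. A {\it chain} is a sequence $z'=a_0,a_1,\dots,a_k$ with $k\leq2N+1$ and $d(a_i,a_{i+1})<\rho$. Along a chain, define
$$s_0=s,\qquad s_{i+1}=\sigma(a_i,a_{i+1},s_i).$$
Since $\sigma$ is uniformly continuous and $\sigma(a,b,0)=0$, for $s$ close enough to $0$ the $s_i$ are defined and satisfy $|s_i|<\eta$ on all chains. Each step is reversible: $s_i=\sigma(a_{i+1},a_i,s_{i+1})$, by Lemma \ref{local}(a) applied to a shortest arc from $a_i$ to $a_{i+1}$.

By Lemma \ref{local}(b), $\Phi_{s_k}(a_k)\in V_{2N+1}(z)$. If $a_k=z'$, this point is $\Phi_{s_k-s}(z)$, so $s_k=s$. By reversibility, two chains with the same endpoint and with at most $2N+1$ steps altogether give the same final value.

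Every $b\in V_R(z')$ is the endpoint of a chain with $N$ steps; let $w(b)$ be its final value. If $b'\in V_R(z')$ and $d(b,b')<\rho$, adding one step shows that $w(b')=\sigma(b,b',w(b))$. So $w$ is a slide, with $w(z')=s$ and $w<1$. \qed

\noindent{\bf Proof of the Pocket Lemma \ref{pocket}.}
Put $\ell=3K^2+K$. Let $u$ be a short slide of a $K$-balloon $D$ that has points of depth greater than $\ell$, and write $\phi=\phi_u$. Let $C$ be the set of points of depth at least $\ell$, and let $P$ be the compact set $\phi(C)$. By (\ref{depth}), $V_{3K}(y)\subset D$ for every $y\in C$.

\medskip\noindent{\it The frontier of $P$ is small.}
Let $y\in C\sm\partial C$. By Lemma \ref{sliding}(c), $\phi$ has a continuous right inverse on the closed $(\rho/3)$-ball about $\phi(y)$, taking $\phi(y)$ to $y$. So $\phi(y)$ is an interior point of $P$. Thus the frontier of $P$ lies in $\phi(\partial C)$.

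Since $p\geq2$, any two points of the sphere $\partial C$ are joined by at most $\pi(\ell+1)+1$ steps in $\partial C$, each of spherical length at most $1$. A shortest arc of the leaf joining the ends of a step has length at most $2K$, so it lies in $D$. Applying Lemma \ref{sliding}(a) to these arcs, we find that $\phi(\partial C)$ has diameter at most a constant $c_1$ depending only on $K$ and $\rho$.

\medskip\noindent{\it Choice of the constants.}
Fix an integer $j$ with $j\rho>K(Kc_1+K)+K$, and put $R_0=\ell+Kj+K$. Let $D$ be $k$-shelled from each of its points, and put $r(D)=Kk+K$. Let $x\in D$ have depth at least $R_0$, and let $x'=\phi(x)$. By (\ref{depth}), $V_j(x)\subset C$. Lemma \ref{sliding}(c), applied to the shortest arcs issuing from $x'$, and Lemma \ref{sliding}(a) give
\begin{equation}\label{sandwich}
V_{j\rho}(x')\subset P\subset V_k(x').
\end{equation}

\medskip\noindent{\it The point $x'$ lies in no large balloon.}
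Suppose that $x'$ belongs to a $K$-balloon $D'$ of radius $r'>r(D)$, identified with $B_{r'}\subset{\mathbb R}^{p+1}$. Since $p\geq2$, some direction tangent to the sphere at $x'$ is orthogonal to the vector $S$. Consider the half great circle with midpoint $x'$ and this direction. Along it the inner product with $S$ is at most $\max(\langle x',S\rangle,0)$, so it stays in $B_{r'}$.

Its endpoints are at spherical distance $\pi r'/2>Kk+K$ from $x'$, so by (\ref{sandwich}) they lie outside $P$. Hence it contains frontier points $y_1,y_2$ of $P$ on opposite sides of $x'$. A half great circle is a shortest arc of the sphere, so
$$|x'y_1|\leq|y_1y_2|\leq Kc_1+K.$$
Therefore $d(x',y_1)<j\rho$. By (\ref{sandwich}), $y_1$ is an interior point of $P$, a contradiction. \qed

\end{document}
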